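# Factorial thresholds: a short proof of sublogarithmic online graph exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baligács and Klimm independently showed that online graph exploration admits a deterministic $O(\log n/\log\log n)$-competitive algorithm. We give a self-contained proof of about one page. We replace their geometric weight thresholds, whose base must be tuned to $n$, by the thresholds $B/1!,\ B/2!,\ B/3!,\dots$, where $B$ is essentially the distance already travelled. The algorithm never estimates $n$ and never aborts a search. A single induction gives both the correctness and the cost of a search.

## 1. Introduction

An agent starts at a vertex $s$ of an unknown connected undirected graph $G$ with $n$ vertices and edge weights $w\ge 0$. On visiting a vertex, it learns the identifiers of the neighbours and the weights of the incident edges. It pays $w(e)$ each time it traverses an edge $e$, and it must visit all vertices and return to $s$. An algorithm is *$\rho$-competitive* if it always pays at most $\rho\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the length of a shortest closed walk through all vertices. (In [1], a move is a path through visited vertices to a new vertex. Any walk can be shortened to this form.)

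### Known results

The problem is due to Kalyanasundaram and Pruhs [4]. Nearest Neighbor is $O(\log n)$-competitive [7], as is the hierarchical depth-first search of Megow, Mehlhorn and Schweitzer [6]. The best known deterministic lower bound is 4 [2].

Baligács [1] and Klimm [5] obtained the ratio $O(\log n/\log\log n)$ by essentially the same argument, which is the simplest previous proof we know. They run hierarchical depth-first search with thresholds $b^i$ and prove a ratio of $O(b+\log_b n)$. Since a good base $b$ depends on $n$, they then guess $n$ and abort the search whenever the guess proves too small.

Baligács, Coester and Zbysiński [3] have since obtained a constant ratio. That stronger result has a longer proof. It combines a blocking rule, dynamically maintained paths of clusters, and a tree-exchange theorem for separated families of edges.

### What is new

We give a simpler proof of the main theorem of [1], in the following explicit form.

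**Theorem.** *There is a deterministic algorithm that is given no information about $G$, not even $n$, and explores $G$ at cost at most $(12K+5)\,\mathrm{OPT}$, where $K$ is the least integer with $K!\ge 4n$.*

By Stirling's formula, $K=(1+o(1))\ln n/\ln\ln n$.

The hierarchical search comes from [6]. Touring each cluster along a minimum spanning tree for the unrounded weights, so that only crossings between clusters pay for rounding, is the idea of [1, 5]. We add two ideas.

1. **Factorial thresholds, counted downward.** A spanning-tree edge in the $r$-th weight class from the top pays for $r-1$ tours and for one crossing at most $r+1$ times as heavy as itself. The two losses are balanced in every class, so there is no base to tune. Classes beyond the $K$-th are too light to matter.
2. **The distance travelled sets the top threshold.** With this variant of the standard doubling technique, all rounds but the last two together cost at most $\mathrm{OPT}$.

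The proof uses no result from the cited papers.

## 2. The proof

Let $T$ be a minimum spanning tree of $G$ and let $M=w(T)$. Every tour contains a spanning tree, so $M\le\mathrm{OPT}$. The objects $T$, $M$, $n$ and $K$ appear only in the analysis.

### Clusters

Fix $B\ge0$. For $k\ge1$, let $G_k$ be the spanning subgraph of $G$ formed by the edges of weight at most $B/k!$. The vertex sets of its components are the *$k$-clusters*. Each $k$-cluster is partitioned into $(k+1)$-clusters, which we call its *parts*.

The *rank* of an edge $e$ with $0<w(e)\le B$ is the integer $r=r(e)\ge 1$ with
$$\frac{B}{(r+1)!}<w(e)\le\frac{B}{r!}.$$
Edges of weight zero get no rank and are omitted from all sums.

If $xy$ is an edge of $G_k$, then the $x$–$y$ path in $T$ also lies in $G_k$, since otherwise an exchange would make $T$ lighter. Hence, for every $k$-cluster $X$, the edges of $T\cap G_k$ inside $X$ form a spanning tree of $X$. We call it $T_X$.

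### One round

The following procedure is a depth-first search on the parts of a cluster. Each call of Explore has its own set $U$.

> **Explore$_k(v)$.** Run depth-first search from $v$ along edges of weight zero, returning to $v$. If no edge of $G_k$ leaves the set so visited, stop. Otherwise set $U:=\emptyset$ and run Search$(v)$, defined as follows.
>
> **Search$(u)$.**
>
> 1. Run Explore$_{k+1}(u)$. Let $Y$ be the set of vertices it visits, and add $Y$ to $U$.
> 2. The induced graph $G[Y]$ is now known. Walk around a minimum spanning tree of it, from $u$ back to $u$, using each tree edge twice. At each vertex $x$ of this walk, while $G_k$ has an edge $xy$ with $y\notin U$: cross to $y$, run Search$(y)$, and cross back.

**Lemma.** *Explore$_k(v)$ visits exactly the $k$-cluster $X$ containing $v$, returns to $v$, and costs at most*
$$\sum_{e\in T_X}2\,\bigl(2r(e)+1-k\bigr)\,w(e).$$

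*Proof.* If the procedure stops after the zero-weight search, it has visited exactly $X$ at no cost, and the sum is nonnegative because $r(e)\ge k$. This covers all sufficiently large $k$, for which $G_k$ has only edges of weight zero. For the remaining case we use downward induction on $k$.

Let $X_1,\dots,X_m$ be the parts of $X$. By induction, each set $Y$ in step 1 is a part. So $U$ is always a union of parts, and each call of Search starts in a part outside $U$ and adds it to $U$. The procedure therefore terminates, and it ends at $v$. At that point no edge of $G_k$ leaves $U$, so $U=X$. Thus Search runs once for each part, and $m-1$ edges are crossed, twice each.

*Inside a part $X_i$.* By induction, step 1 costs at most $\sum_{e\in T_{X_i}}2(2r(e)-k)\,w(e)$. The walk in step 2 costs at most $2w(T_{X_i})$. Together these give the claimed terms for the edges of $T_{X_i}$.

*Between parts.* The tree $T_X$ consists of the trees $T_{X_i}$ and $m-1$ further edges. These lie in $G_k$ but not in $G_{k+1}$, so they have rank $k$. The term of each such edge $e$ is therefore
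$$2(k+1)\,w(e)\ \ge\ 2B/k!,$$
which pays for crossing one edge of $G_k$ and back. ∎

A *round* is a call Explore$_1(s)$. By the lemma, it costs at most $\sum 4\,r(e)\,w(e)$, summed over fewer than $n$ edges of $T$. A term with $r(e)\le K$ is at most $4K\,w(e)$. A term with $r(e)>K$ is at most $4B/(r(e)-1)!\le 4B/K!\le B/n$. Hence
$$\text{a round costs at most }\ 4KM+B. \tag{1}$$

### The algorithm

> While some edge joins a visited vertex to an unvisited one, let $\mu$ be the least weight of such an edge, and run a round with
> $$B:=\mu+\text{(total distance travelled so far)}.$$

*Proof of the theorem.* At the start of a round, $G_1$ contains every edge traversed so far and the edge defining $\mu$. So each round visits a new vertex, and the algorithm ends at $s$ with all vertices visited. We always have $\mu\le M$, because some edge of $T$ leaves the visited set.

A round with $B\ge M$ has $T\subseteq G_1$, so it visits every vertex and is the last. Thus the second-to-last round, if there is one, has $B<M$. By the choice of $B$, the distance travelled before that round is less than $M$. By (1), the distance $D$ travelled before the last round therefore satisfies
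$$D\le M+(4KM+M)=(4K+2)M.$$
This also holds if there is only one round, since then $D=0$.

The last round has $B\le M+D$. By (1) again, the total cost is at most
$$D+(4KM+M+D)\le(12K+5)M\le(12K+5)\,\mathrm{OPT}.\qquad∎$$

## 3. Comparison with the earlier proofs

The table shows which steps of the earlier arguments are no longer needed.

| Step | Baligács [1] and Klimm [5] | This proof |
|---|---|---|
| Balancing tours against crossings | Two separate bounds, then a base chosen as a function of $n$ | One induction, with $(r-1)+(r+1)=2r$ |
| Light edges toured at many levels | Jensen's inequality | $r/r!\le 1/K!$ for $r>K$ |
| Unknown $n$ | A schedule of guesses, with a new base for each | The algorithm does not use $n$ |
| Cost of an aborted search | An auxiliary graph on which the agent behaves identically [1], or cost bounds for every prefix of a run [5] | No search is aborted |
| Cost of restarting | A series summed over all phases | Two applications of (1) |

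**Remark (the leading constant).** Klimm's deterministic ratio for unknown $n$ is $(4+o(1))\ln n/\ln\ln n$. The proof above recovers this sharper form if the thresholds decrease slightly more slowly.

For $k\ge2$ put $b_k=k/\ln k\ge 2$. Replace $B/k!$ by $t_k=B/(b_2\cdots b_k)$, with $t_1=B$, and define ranks accordingly. The same induction proves the lemma with coefficient $2(r-k+b_{r+1})$ for an edge of rank $r$. For $k=1$, this coefficient is at most $6r$, and it is $(2+o(1))\,r$ as $r\to\infty$.

Let $K$ now be least with $b_2\cdots b_K\ge n\ln n$. Since $\ln(b_2\cdots b_k)=(1+o(1))\,k\ln k$, we again have $K=(1+o(1))\ln n/\ln\ln n$. The sequence $r\,t_r$ is nonincreasing, so the edges of rank above $K$ contribute at most $6nK\,t_K\le 6KB/\ln n$ to a round. A round thus costs at most $(2+o(1))KM+o(1)\,B$. The final argument then gives $D\le(2+o(1))KM$ and a total cost of at most $(4+o(1))KM$.
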